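# Approximating the Optimal Policy in Network Revenue Management on Lines and Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classical network revenue management problem, in which requests for itineraries arrive from known distributions and each leg has a pooled capacity. On a line network, which models multi-night hotel stays and multi-stop trains, the known guarantees for general capacities vanish as itineraries become long. Constant factors were known only for the variant in which every booking is immediately tied to a room or seat. We give a polynomial-time constant-factor approximation of the optimal online policy on lines with arbitrary capacities. The ratio is $1-e^{-1/2}\approx0.393$ under Bernoulli arrivals and at least $0.295$ under general arrivals. On trees of pathwidth $k$, we obtain a ratio of $1/(64k)$ and prove that, for large $k$, a ratio of $k^{-1/3+\epsilon}$ is impossible unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Under this assumption, a minor-closed family of tree networks admits a constant ratio exactly when it omits some tree.

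## 1. Introduction

In network revenue management (NRM), a seller holds a limited inventory on each leg of a network. Requests for itineraries arrive over time and must be accepted or rejected on the spot (Gallego and van Ryzin 1997, Talluri and van Ryzin 1998). The optimal policy solves a dynamic program with exponentially many states. We ask when the shape of the network lets an efficient policy earn a constant fraction of the optimal revenue. Two applications motivate the question.

The first is a hotel with identical rooms and multi-night stays (Bitran and Mondschein 1995). The legs are nights, and the network is a line. Because room numbers can be chosen at check-in, a stay can be sold whenever each of its nights has a vacancy. A train without numbered tickets has the same structure.

The second is a branching rail or communication network (Chawla et al. 2019). Here the network is a tree, customers ask for paths, and trunk and feeder legs may have very different capacities.

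### Our Model

At most one request arrives in each of $T$ periods. Its itinerary and reward are drawn from a known distribution, independently across periods. Arrivals are *Bernoulli* if each period has one possible request type, and *general* otherwise. Capacity is *pooled*: the only constraint is the number of bookings on each leg. Our benchmark is the *online optimum*, the expected revenue of the best policy with unlimited computing power.

### Theoretical Results

Let $L$ be the largest number of legs in an itinerary. Ma et al. (2020) guarantee a ratio of $1/(1+L)$ on any network. On a line, Chawla et al. (2019) guarantee $\Omega(\log\log L/\log L)$, and a constant when every capacity is $\Omega(\log L)$. These guarantees also hold against the offline optimum, and no constant is possible against that benchmark (Im and Wang 2011).

Hu and Wu (2025) and Zhang et al. (2026) obtain constant ratios against the online optimum when each booking is irrevocably assigned to one room or seat. Their benchmark is subject to the same restriction. Suppose that one room is sold for Monday and a second for Tuesday. Their benchmark must refuse a two-night stay, whereas a two-room hotel with pooled capacity can accept it. To our knowledge, the existence of a constant-factor policy for pooled capacity was open on both lines and trees. We resolve both cases, as Table 1 summarizes.

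**Table 1. Ratios against the online optimum with pooled capacity**

| Network | Earlier guarantees | Our guarantee | Our hardness result |
|---|---|---|---|
| Line | $\Omega(\log\log L/\log L)$ | $0.393$ (Bernoulli), $0.295$ (general); Theorem 1 | Exact value is #P-hard; Proposition 1 |
| Tree of pathwidth $k$ | $\Omega(1/L)$, $\Omega(1/\log H)$ | $1/(64k)$; Theorem 2 | No ratio $k^{-1/3+\epsilon}$; Theorem 3 |

*Note.* $H$ is the ratio of the largest to the smallest positive reward, and the bound involving it is due to Chawla et al. (2019). The last entry assumes $\mathrm{NP}\not\subseteq\mathrm{BPP}$.

Our guarantees allow arbitrary capacities and nonstationary demand. Theorem 2 gives a constant, for example, when arbitrarily many long branch lines are attached to a trunk line.

### Technical Contributions

*A relaxation for pooled capacity.* We apply the online interval-coloring rule of Kierstead and Trotter (1981), adapted to unequal capacities, to the bookings of the unknown optimal policy. The rule splits them into layers in which every booking has a private leg. The state of a layer then decomposes into pieces described by four indices. This yields a polynomial-size linear program that bounds the pooled online optimum.

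*Rounding pairs of layers.* Two units of capacity can host either of two adjacent layers. We choose independently within each pair and simulate the chosen layers. To keep the simulations independent, we use the proposal and discarding method of Braverman et al. (2022, 2025), with the virtual statuses and attenuation that Hu and Wu (2025) developed for interval bookings. We analyze competition among layers and among request types together, which limits the loss under general arrivals to a factor of $3/4$.

*Hardness on trees.* We nest many copies of a label cover instance so that early bookings close off leaves that later bookings need. A good labeling lets a policy earn revenue while closing few leaves. Without one, any substantial revenue uses up the leaves quickly.

### Organization

Section 2 reviews related work, and Section 3 defines the model. Section 4 develops the layers. Sections 5 and 6 treat lines and trees, respectively. The hardness proofs are in the appendix.

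## 2. Literature Review

Our work connects three areas.

### Network Revenue Management

Fluid and bid-price policies are asymptotically optimal as capacities and demand grow together (Gallego and van Ryzin 1997, Talluri and van Ryzin 1998). For arbitrary capacities, the guarantee of Ma et al. (2020) has been refined through additional constraint structure (Baek and Ma 2022) and through contention resolution (Ma et al. 2024, Aminian et al. 2026). These results compare with a fluid bound on the offline optimum, so they cannot give a constant on lines.

Rusmevichientong et al. (2023) and Zhu et al. (2023) study immediate assignment and describe each resource by its maximal free intervals. Hu and Wu (2025) build a linear program on these intervals. For acceptance decisions, they obtain ratios of $1-1/e$ under Bernoulli arrivals and $(1-1/e)^2$ under general arrivals. Zhang et al. (2026) extend that approach to Markov chain choice and multiple copies, still assigning a copy at booking time. Our linear program has the same flow form on a different state space.

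### Online Interval Coloring

Kierstead and Trotter (1981) color intervals of maximum overlap $\omega$ online with $3\omega-2$ colors, using up to three colors per layer. Epstein et al. (2009) study capacitated versions. We use the layering rule only to analyze the benchmark, and our policy never runs it.

### Approximating the Online Optimum

Anari et al. (2019) give approximation schemes for laminar constraints of constant depth. Papadimitriou et al. (2024) and Braverman et al. (2022, 2025) study matching. The constraint that distinguishes online from offline policies in our relaxation comes from Torrico and Toriello (2022) and Papadimitriou et al. (2024). We also use two standard tools of contention resolution: random priorities (Adamczyk and Włodarczyk 2018) and scaling followed by a union bound (Chekuri et al. 2014).

## 3. Model

The network is a tree with $N$ edges, called *legs*. Leg $f$ has integer capacity $c(f)$, and we may assume $1\le c(f)\le T$.

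Each period $t\in\{1,\dots,T\}$ has an explicitly listed set of request types. Type $j$ arrives with probability $p_{tj}>0$, asks for a nonempty path $I_{tj}$, and pays $w_{tj}\ge0$. With probability $1-\sum_jp_{tj}$, nothing arrives. We write $p_t$ for this distribution and $p_t(A)=\sum_{j\in A}p_{tj}$. Periods are independent.

A policy observes each request and decides immediately whether to accept it. At most $c(f)$ accepted itineraries may contain leg $f$. Let $\mathrm{OPT}$ be the largest expected revenue of any policy.

**Definition 1 (Approximation Ratio).** A possibly randomized policy is an *$\alpha$-approximation* if its running time is polynomial and its expected revenue is at least $\alpha\cdot\mathrm{OPT}$ on every instance.

The following parameter covers both arrival models:
$$\rho=\max_{t,j}\sum_{j'\ne j}p_{tj'}\in[0,1].$$
It equals zero under Bernoulli arrivals, and it tends to zero when Poisson demand is discretized into short periods.

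On a line, we number the legs $1,\dots,N$, so itineraries are intervals $[l,r]$. The *load* of a family of intervals on a leg is the number of its members that contain the leg.

## 4. Warm-up: Splitting Pooled Capacity into Layers

On a line with unit capacities, the optimal value is a sum over maximal free intervals and can be computed in polynomial time (Hu and Wu 2025). A second unit of capacity already changes this. The proof is in Appendix A.

**Proposition 1.** *Computing $\mathrm{OPT}$ on a line is #P-hard, even with Bernoulli arrivals and all capacities equal to two.*

We therefore split the bookings into simpler families.

**Definition 2 (Marked Family).** A *marked family* is a collection of pairs $(I,d)$, where $I$ is an interval and its *mark* $d\in I$ belongs to no other interval of the collection. It is *$h$-admissible* if its load on every leg $f$ is at most $(c(f)-h+1)^+$.

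**Proposition 2 (Layering).** *Let $C=\max_fc(f)$. Every request accepted by a feasible policy on a line can be given a layer $h\in\{1,\dots,C\}$ and a mark at the time of acceptance, so that layer $h$ is always an $h$-admissible marked family.*

*Proof.* Let $n_h(f)$ count the previously accepted requests that contain $f$ and have layer at least $h$. Give a newly accepted interval $I$ the largest $h$ for which
$$c(f)-n_h(f)\ge h\qquad\text{for all }f\in I.\tag{1}$$
Feasibility implies (1) for $h=1$, and (1) forces $h\le C$. After the insertion, the load of layer $h$ on each $f\in I$ is at most $n_h(f)+1\le c(f)-h+1$. This proves the load bound.

Since (1) fails for $h+1$, some $d\in I$ satisfies
$$c(d)-n_{h+1}(d)\le h\le c(d)-n_h(d).$$
Take $d$ as the mark. Because $n_h(d)\ge n_{h+1}(d)$, both inequalities are equalities. Hence no earlier interval of layer $h$ contains $d$. After the insertion, $c(d)-n_h(d)$ equals $h-1$ and never increases. By (1), no later interval of layer $h$ contains $d$ either. ∎

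We next describe a marked family locally. Add the sentinels $([0,0],0)$ and $([N+1,N+1],N+1)$, and sort the pairs by their marks. Two consecutive marks $u<v$ define a *gap* $g=(u,a,b,v)$. Here $a$ is the right end of the interval marked $u$, and $b$ is the left end of the interval marked $v$. There are $O(N^4)$ possible gaps. The empty family has the single gap $g_0=(0,0,N+1,N+1)$.

For $I=[l,r]$, define $D^h(g,I)=\{d\in I:a<d<b\}$ if
$$u<l\le r<v\quad\text{and}\quad \mathbf 1\{f\le a\}+\mathbf 1\{f\ge b\}\le c(f)-h\ \text{ for all }f\in I.\tag{2}$$
Otherwise, let $D^h(g,I)=\emptyset$.

**Lemma 1 (Decomposability).**

*(i) A marked family has load at most two on every leg.*

*(ii) Adding $(I,d)$ to an $h$-admissible marked family gives another such family if and only if $d\in D^h(g,I)$ for one of its gaps $g$. For a given $I$, at most one gap has $D^h(g,I)\ne\emptyset$.*

*(iii) This addition replaces $g=(u,a,b,v)$ by the two children $(u,a,l,d)$ and $(d,r,b,v)$. All other gaps are unchanged.*

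*Proof.* Every interval lies strictly between the two marks adjacent to its own. Thus a mark has load one, and a leg $f$ with $u<f<v$ has load $\mathbf 1\{f\le a\}+\mathbf 1\{f\ge b\}$. This gives (i).

The new interval avoids all old marks exactly when it lies strictly between two consecutive marks, and these determine $g$. Its mark then avoids all old intervals exactly when $a<d<b$. The remaining condition in (2) is the load bound. This gives (ii), and (iii) follows from the definition of a gap. ∎

## 5. Line Networks

This section gives our constant-factor policy. We write a relaxation with one flow of gaps per layer, and then simulate half of the layers.

### Fluid Relaxation

Let $M=\lceil C/2\rceil$, and let $h$ range over $1,\dots,2M$. The variable $x^h_t(g)$ represents the probability that $g$ is a gap of layer $h$ at the start of period $t$. For $d\in D^h(g,I_{tj})$, the variable $y^h_{tj}(g,d)$ represents the probability that request $(t,j)$ is added to that gap with mark $d$. Write
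$$z^h_{tj}=\sum_{g,d}y^h_{tj}(g,d),\qquad z_{tj}=\sum_hz^h_{tj}.$$
The program (LP) is the following, with each constraint imposed for all values of its free indices:
$$
\begin{aligned}
\max_{x,y\ge0}\quad&\sum_{t,j}w_{tj}z_{tj}\\
\text{s.t.}\quad&\sum_dy^h_{tj}(g,d)\le p_{tj}\,x^h_t(g),&&\text{(Online)}\\
&x^h_{t+1}(g)=x^h_t(g)-\sum_{j,d}y^h_{tj}(g,d)+\sum_{(j,g',d)\to g}y^h_{tj}(g',d),&&\text{(Balance)}\\
&x^h_1(g)=\mathbf 1\{g=g_0\},&&\text{(Boundary)}\\
&z_{tj}\le p_{tj}.&&\text{(Demand)}
\end{aligned}
$$
The notation $(j,g',d)\to g$ means that adding $(I_{tj},d)$ to $g'$ produces $g$ as a child. Since $C\le T$, the program has polynomial size.

**Lemma 2.** *Every feasible policy yields a feasible solution of (LP) in which $z_{tj}$ is the probability that request $(t,j)$ arrives and is accepted. In particular, the value of (LP) is at least $\mathrm{OPT}$.*

*Proof.* Layer the policy's bookings by Proposition 2, and let $x$ and $y$ be the probabilities described above. The layers at the start of period $t$ depend only on the past, so they are independent of the arrival in period $t$. This gives (Online). By Lemma 1, (Balance) holds for the corresponding indicators on every sample path, and hence in expectation. The last two constraints are immediate. ∎

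### Algorithm Design

The policy maintains $M$ *units*. Unit $m$ simulates layer $2m-1$ or layer $2m$ and keeps its own marked family. We say that a unit *books* a request when it adds the request to its family. Every accepted request is booked by some unit. Units also make virtual bookings, which earn nothing but keep the units independent.

The parameter $\beta$ below is $1/2$ on lines. Section 6 uses a smaller value.

**Algorithm 1.** *Input: a feasible solution $(x,y)$ of (LP) and a number $\beta\in(0,1/2]$.*

Independently, each unit $m$ takes layer $2m-1$ with probability $\beta$, takes layer $2m$ with probability $\beta$, and otherwise stays idle. All families start empty. In each period $t$:

1. **Proposal stage.** Do the following independently for each nonidle unit $m$ and each type $j$. Let $h$ be the unit's layer. If one of its gaps $g$ has $D^h(g,I_{tj})\ne\emptyset$, select mark $d$ with probability $y^h_{tj}(g,d)/(p_{tj}x^h_t(g))$, where $0/0=0$. With the remaining probability, select no mark. Let $A_m$ be the set of types for which unit $m$ selected a mark. Idle units have $A_m=\emptyset$.

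2. **Priority stage.** Draw independent uniform clocks $\tau_m\in[0,1]$, and set
$$B_m=A_m\setminus\bigcup_{i:\tau_i<\tau_m}A_i,\qquad \gamma_m=\prod_{i:\tau_i<\tau_m}\bigl(1-p_t(B_i)\bigr).$$

3. **Acceptance stage.** If a type $j\in B_m$ arrives, then with probability $\gamma_m$ accept it *through unit $m$* and set $O=(m,j)$. In all other cases, accept nothing and set $O=\bot$.

4. **Update stage.** Draw a virtual arrival $J_i$ for each unit $i$, independently given $O$.
   - If $O=(m,j)$, set $J_m=j$. A unit with $\tau_i<\tau_m$ draws from $p_t$ conditioned on $J_i\notin B_i$. A unit with $\tau_i>\tau_m$ draws from $p_t$.
   - If $O=\bot$, every unit draws from $p_t$ conditioned on $J_i\notin B_i$.

   Each unit $i$ with $J_i\in A_i$ books request $(t,J_i)$ with the mark that it selected.

**Proposition 3.** *Algorithm 1 is well defined and has the following properties.*

*(i) [Feasibility] The accepted requests respect all capacities.*

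*(ii) [Independence] The histories of the units, consisting of their layers, proposals and bookings, are mutually independent.*

*(iii) [Marginals] Unit $m$ books request $(t,j)$ with probability*
$$p_{tj}\Pr[j\in A_m]=\beta\bigl(z^{2m-1}_{tj}+z^{2m}_{tj}\bigr).$$

*Proof.* By (Online), the selection probabilities in step 1 sum to at most one.

(i) By Lemma 1, the family of unit $m$ remains admissible for its layer and has load at most two. The total load on leg $f$ is therefore at most
$$\sum_{m=1}^M\min\{2,(c(f)-2m+2)^+\}=c(f).$$
A request accepted through unit $m$ is booked by that unit, so the accepted requests are feasible.

(ii) Condition on everything up to the end of step 2. As a reference experiment, draw all $J_i$ independently from $p_t$. Let $m$ be the first unit in clock order with $J_m\in B_m$, and put $O'=(m,J_m)$. Put $O'=\bot$ if there is no such unit. Then $\Pr[O'=(m,j)]=\gamma_mp_{tj}$ for $j\in B_m$.

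The sets $B_m$ are disjoint, so step 3 gives $O$ this same distribution. Step 4 samples the conditional distribution of $(J_i)_i$ given $O'=O$. In particular, it almost surely conditions only on events of positive probability. After averaging over $O$, the algorithm's virtual arrivals are independent draws from $p_t$, regardless of the past and of the proposals. Each unit therefore evolves by its own transition rule with independent randomness.

(iii) Condition on unit $m$ taking layer $h$. We show by induction that it has gap $g$ at the start of period $t$ with probability $x^h_t(g)$. The base case is (Boundary). If the claim holds in period $t$, the unit adds request $(t,j)$ to $g$ with mark $d$ with probability
$$x^h_t(g)\cdot\frac{y^h_{tj}(g,d)}{p_{tj}x^h_t(g)}\cdot p_{tj}=y^h_{tj}(g,d).$$
Lemma 1(iii) and (Balance) give the claim for period $t+1$. Summing over $(g,d)$ and averaging over the unit's layer proves (iii). ∎

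### Performance Analysis

**Theorem 1.** *On a line with arbitrary capacities, Algorithm 1 with $\beta=1/2$ and an optimal solution of (LP) is a $(1-\rho/4)(1-e^{-1/2})$-approximation. The ratio exceeds $0.393$ under Bernoulli arrivals and $0.295$ under general arrivals.*

We prove the guarantee request by request. Fix $(t,j)$, and define
$$\alpha_m=\Pr[j\in A_m],\qquad\eta_m=\mathbb E\bigl[p_t(A_m\setminus\{j\})\bigr].$$
Proposition 3(iii) and (Demand) give
$$\sum_m\alpha_m=\frac{\beta z_{tj}}{p_{tj}}\le\beta,\qquad\sum_m\eta_m=\beta\sum_{j'\ne j}z_{tj'}\le\beta\rho.\tag{3}$$

**Lemma 3.** *The probability that request $(t,j)$ arrives and is accepted through unit $m$ is at least*
$$p_{tj}\alpha_m\int_0^1\prod_{i\ne m}(1-s\alpha_i-s\eta_i)\,ds\ \ge\ (1-\beta)\,p_{tj}\alpha_m.$$

*Proof.* Condition on the arrival of type $j$, on $j\in A_m$, and on $\tau_m=s$. Since $B_i\subseteq A_i$, the probability of acceptance through $m$ is at least
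$$\mathbb E\prod_{i:\tau_i<s}\mathbf 1\{j\notin A_i\}\bigl(1-p_t(A_i\setminus\{j\})\bigr).$$
The factor for unit $i$ is at least $1-\mathbf 1\{j\in A_i\}-p_t(A_i\setminus\{j\})$, and it is present with probability $s$. By Proposition 3(ii), the pairs $(A_i,\tau_i)$ for $i\ne m$ are independent of each other and of the conditioning. The expectation is thus at least $\prod_{i\ne m}(1-s\alpha_i-s\eta_i)$, whose factors are nonnegative by (3). This product is at least $1-2\beta s$, again by (3). Integrating over $s$ gives both bounds. ∎

*Proof of Theorem 1.* Define
$$F(s)=1-\prod_m(1-s\alpha_m),\qquad F_i(s)=1-\prod_{m\ne i}(1-s\alpha_m).$$
For numbers $0\le b_i\le a_i$, telescoping gives
$$\prod_i(a_i-b_i)\ge\prod_ia_i-\sum_ib_i\prod_{i'\ne i}a_{i'}.$$
Apply this with $a_i=1-s\alpha_i$ and $b_i=s\eta_i$ to obtain
$$\sum_m\alpha_m\prod_{i\ne m}(1-s\alpha_i-s\eta_i)\ge F'(s)-\sum_i\eta_i\,sF_i'(s).$$
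Each $F_i'$ is nonincreasing on $[0,1]$, so
$$\int_0^1sF_i'(s)\,ds\le\tfrac12F_i(1)\le\tfrac12F(1).$$
By Lemma 3 and (3), request $(t,j)$ is accepted with probability at least $(1-\rho/4)\,p_{tj}F(1)$. Moreover,
$$F(1)\ge1-\exp\Bigl(-\frac{z_{tj}}{2p_{tj}}\Bigr)\ge(1-e^{-1/2})\frac{z_{tj}}{p_{tj}},$$
where the last step uses concavity and $z_{tj}\le p_{tj}$. Multiply by $w_{tj}$, sum over all requests, and apply Lemma 2. ∎

**Remark 1 (Room types and upgrades).** Suppose that there are several room types, each with its own pooled capacities. A request may be assigned to any one room type, at a reward that depends on the type. Create layers and units for every room type, and let (Demand) sum over all of them. Lemmas 2 and 3 and Proposition 3 hold with the same proofs. With $\beta=1/2$, the second bound in Lemma 3 gives a ratio of $\beta(1-\beta)=1/4$.

## 6. Tree Networks

We now extend the policy to trees. A *path decomposition* of a graph is a sequence of vertex sets, called bags. Every edge must lie in some bag, and the bags containing any given vertex must form a nonempty consecutive run. The *pathwidth* is the smallest possible size of the largest bag, minus one. A tree has pathwidth $O(\log N)$, and an optimal decomposition can be found in polynomial time (Ellis et al. 1994, Kinnersley 1992).

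### Spine Decomposition

Let the tree have pathwidth $k$, and take an optimal decomposition with nonempty bags. A path from a vertex of the first bag to a vertex of the last bag meets every bag. Deleting its vertices therefore leaves components of pathwidth at most $k-1$. Call this path a *spine*, and repeat in every remaining component that has an edge. After at most $k$ rounds, no edge remains.

Assign each request to the spine that first deletes a vertex of its itinerary. Until that round, the itinerary lies in a single component, so this spine is unique. Requests assigned to different spines of the same round share no leg.

Fix a spine $S$ and the component from which it is deleted. A *branch* is one of the subtrees left by the deletion, together with the leg that joins it to $S$. An itinerary assigned to $S$ consists of a subpath of $S$ and two possibly empty *arms*. The *left arm* is attached at the left end of the subpath, and the *right arm* at the right end. If the subpath is a single vertex, we fix these names arbitrarily. Two nonempty arms lie in different branches.

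### Fluid Relaxation

View the vertices and legs of $S$, in their alternating order, as the legs of a line. Give each vertex capacity $T$. Every request assigned to $S$ becomes a nonempty interval of this line, and all other requests are treated as no arrival. Let $\mathrm{LP}_S$ be the resulting program (LP) with the additional constraints
$$\sum_{(t,j):\,f\in I_{tj}}z_{tj}\le c(f)\qquad\text{for every leg }f\text{ in a branch of }S.\tag{Branch}$$

Apply the proof of Lemma 2 to those bookings of the optimal policy that are assigned to $S$. The resulting solution satisfies (Branch), because the policy respects the capacities. Hence
$$\mathrm{OPT}\le\sum_S\operatorname{value}(\mathrm{LP}_S).\tag{4}$$

### Algorithm Design

**Algorithm 2.** Choose one of the $k$ rounds uniformly at random, and reject all requests assigned to spines of other rounds. For each spine $S$ of the chosen round:

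1. Label each branch *left* or *right* by an independent fair coin. A request is *oriented* if each of its nonempty arms lies in a branch with the matching label.
2. Simulate Algorithm 1 on all arrivals assigned to $S$, using $\beta=1/9$ and an optimal solution of $\mathrm{LP}_S$.
3. Accept a request if the simulation accepts it, it is oriented, and every leg of its arms has spare capacity.

The simulation does not observe the labels or the decisions in step 3.

### Performance Analysis

**Theorem 2.** *On trees of pathwidth $k$, with arbitrary capacities and general arrivals, Algorithm 2 is a $1/(64k)$-approximation.*

*Proof.* Proposition 3(i) gives feasibility on the spines, and step 3 gives it on the arms.

Fix a spine of the chosen round, a request $(t,j)$ assigned to it, and a unit $m$. Let $V$ be the event that unit $m$ books $(t,j)$. Let $W\subseteq V$ be the event that the simulation accepts $(t,j)$ through $m$. By Lemma 3 and Proposition 3(iii), $\Pr[W]\ge(1-\beta)\Pr[V]$.

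*Bounding the load on an arm.* For a leg $f$ on the request's left arm, let $X_f$ be the number of units other than $m$ that ever book a request whose left arm contains $f$.

Suppose that $W$ occurs and the request is oriented. Every earlier accepted request containing $f$ is also oriented, so it has $f$ on its left arm. All these requests, including $(t,j)$, have the same left end on the spine. Their intervals are therefore nested, and no two of them can belong to one marked family. It follows that the actual load on $f$ before period $t$ is at most $X_f$.

*Bounding the probability of blocking.* By Proposition 3 and (Branch), $X_f$ is a sum of independent indicators with mean at most $\beta c(f)$. Writing $c=c(f)$, we obtain
$$\Pr[X_f\ge c]\le\mathbb E\binom{X_f}{c}\le\frac{(\beta c)^c}{c!}\le\frac{(e\beta)^c}{e}.$$
The last step uses $c!\ge e(c/e)^c$.

Along the arm, $X_f$ can only increase toward the spine. Among the legs of a given capacity, it thus suffices to check the one closest to the spine. Therefore
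$$\Pr\bigl[X_f\ge c(f)\text{ for some }f\text{ on the left arm}\bigr]\le\sum_{c\ge1}\frac{(e\beta)^c}{e}=\frac{\beta}{1-e\beta}<0.16.$$
The symmetric bound holds for the right arm. Both bad events depend only on units other than $m$, so they are independent of $V$.

*Putting the bounds together.* The request is oriented with probability at least $1/4$, independently of the simulation. It is therefore actually accepted through unit $m$ with probability at least $\frac14(1-\beta-0.32)\Pr[V]$. Summing over $m$ gives an acceptance probability of at least
$$\frac14\Bigl(\frac89-0.32\Bigr)\frac{z_{tj}}9\ge\frac{z_{tj}}{64}.$$
Each round is chosen with probability $1/k$, so (4) completes the proof. ∎

### Hardness Results

A polynomial loss in the pathwidth cannot be avoided. The proof is in Appendix B.

**Theorem 3.** *The following statements hold even with unit capacities and Bernoulli arrivals.*

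*(i) For every $\epsilon>0$ and every sufficiently large fixed $k$, there is no $k^{-1/3+\epsilon}$-approximation on trees of pathwidth at most $k$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.*

*(ii) For some $\delta>0$, there is no $(\log N)^{-\delta}$-approximation on all trees, unless NP has randomized quasi-polynomial-time algorithms.*

Graphs that exclude a fixed forest as a minor have bounded pathwidth (Robertson and Seymour 1983). Theorems 2 and 3 thus give a classification.

**Corollary 1.** *Assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$, and let $\mathcal F$ be a minor-closed family of forests. NRM on the trees in $\mathcal F$ admits a constant-factor approximation if and only if $\mathcal F$ omits some tree.*

## 7. Conclusion

We have shown that the hotel and railway problem with pooled capacity admits a constant-factor policy, and that on trees the best achievable ratio deteriorates polynomially with pathwidth. Three questions remain. First, we do not know the best constant on lines, and Proposition 1 does not exclude an approximation scheme. Second, our bounds place the exponent of the pathwidth between $1/3$ and $1$ without determining it. Third, our layers assume that each request takes one unit on each leg, so group bookings would need a further idea.

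## Appendix A. Proof of Proposition 1

Given positive integers $a_1,\dots,a_N$ and $K$, it is #P-hard to count the sets $R$ with $a(R)=\sum_{i\in R}a_i\le K$ (see Dyer et al. 1993). Take $N$ legs of capacity two, and let requests arrive in this order:

1. For each leg, a one-leg request arrives with probability $1/2$ and pays $Z=K+1+\sum_ia_i$.
2. A request for the whole line arrives with certainty and pays $K$.
3. For each leg $i$, a one-leg request arrives with certainty and pays $a_i$.

Requests in the first group do not conflict, and each pays more than the last two groups combined. The optimal policy therefore accepts all that arrive. They occupy a uniformly random set $R$ of legs, and accepting the long request then forfeits exactly $a(R)$. Hence
$$\mathrm{OPT}=\frac{NZ}2+\sum_ia_i+\mathbb E\bigl[(K-a(R))^+\bigr].$$
The last term increases by exactly $\Pr[a(R)\le K]$ when $K$ is replaced by $K+1$. Two evaluations of $\mathrm{OPT}$ therefore determine the count. ∎

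## Appendix B. Proof of Theorem 3

### B.1. Label Cover

A *label cover instance* is a bipartite multigraph with a relation $R_\xi\subseteq\{1,\dots,q\}^2$ on every edge $\xi$. A labeling of the vertices satisfies $\xi$ if the labels of its two ends form a pair in $R_\xi$. The *value* is the largest fraction of edges that one labeling satisfies. We use two known results.

**Lemma 4 (Minzer and Zheng 2024).** *For every $\epsilon>0$ and every sufficiently large power of two $q$, it is NP-hard to distinguish instances with alphabet size $q$ and value at least $1/2$ from those with value at most $q^{-(1-\epsilon)}$.*

**Lemma 5 (Arora et al. 1998, Raz 1998).** *There are constants $q_0\ge2$ and $\theta>0$ with the following property. For every positive integer $r$, a 3SAT formula of size $\nu$ reduces in time $\nu^{O(r)}$ to an instance with alphabet size $q=q_0^r$. Its value is one if the formula is satisfiable, and at most $q^{-\theta}$ otherwise.*

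We first make the instance regular. Replace every vertex $x$ by $\deg(x)$ copies. Replace every edge $xy$ by all edges between the copies of $x$ and the copies of $y$. Each new edge $\xi$ keeps the relation and has weight $\mu_\xi=1/(\deg(x)\deg(y))$.

Every vertex now has incident weight one. If there are $n$ vertices, the total weight is $n/2$. The value, measured by weight, is unchanged. Indeed, copies can inherit an original labeling, and conversely each original vertex can take the label of a uniformly random copy.

### B.2. Construction

A *level-$0$ block* is a single leaf. A *level-$i$ block* has a root with one child for each of the $n$ vertices $x$. The leg from the root to $x$ is the *gate* of $x$. The node $x$ has children $(x,1),\dots,(x,q)$, each of which is the root of a level-$(i-1)$ block. A level-$i$ block thus has $\Lambda_i=(nq)^i$ leaves.

The network is one level-$q$ block, with all capacities equal to one. Its height is $2q$. Listing its root-to-leaf paths in depth-first order gives a path decomposition of width $2q$.

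Requests arrive in phases $i=1,\dots,q$. Phase $i$ has one period, in arbitrary order, for each choice of

- a level-$i$ block,
- an edge $\xi=xy$ and a pair $(a,b)\in R_\xi$, and
- a leaf below $(x,a)$ and a leaf below $(y,b)$ in that block.

The request asks for the path between the two leaves. It arrives with probability $\mu_\xi/(4\Lambda_{i-1}^2)$ and pays $w_i=q\Lambda_{i-1}/\Lambda_q$. There are $\Lambda_q/\Lambda_i$ blocks at level $i$, so
$$w_i\cdot(\text{number of level-}i\text{ blocks})=\frac1n.\tag{5}$$
Each request of phase $i$ uses two of the $n$ gates of its level-$i$ block. By (5), the total revenue on any sample path is at most $q/2$.

### B.3. Completeness

**Lemma 6.** *If the label cover value is at least $1/2$, then $\mathrm{OPT}\ge q/64$.*

*Proof.* Fix a labeling $\sigma$ of value at least $1/2$. Call a block *reserved* if it lies in the subtree rooted at a node $(x,\sigma(x))$ of some higher-level block. Call it *active* otherwise. The fraction of level-$i$ blocks that are active is $(1-1/q)^{q-i}$.

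A request is *eligible* if its block is active and $(a,b)=(\sigma(x),\sigma(y))$. Consider the policy that accepts an eligible request whenever the gates of $x$ and $y$ in its block are unused. This policy is feasible. Below those gates, no earlier phase has used the request's path, because the blocks there are reserved. Any request of the same phase that meets the path also uses one of the two gates.

In an active block, the eligible requests have total arrival probability at least $\frac14\cdot\frac12\cdot\frac n2=n/16$. Those using a given gate of the block have total probability at most $1/4$. By a union bound and independence across periods, an eligible arrival is accepted with probability at least $1/2$. Each active block thus accepts at least $n/32$ requests in expectation. By (5),
$$\mathrm{OPT}\ge\frac1{32}\sum_{i=1}^q\Bigl(1-\frac1q\Bigr)^{q-i}\ge\frac{(1-1/e)q}{32}\ge\frac q{64}.\qquad∎$$

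### B.4. Soundness

**Lemma 7.** *If the label cover value is at most $s>0$, then $\mathrm{OPT}\le\frac98qs^{1/3}$.*

*Proof.* Fix any policy, and let $\Delta=s^{-1/3}$. Call a leaf *live* if no leg on its path to the root of the network has been booked.

At the start of phase $i$, every booked leg lies inside a level-$(i-1)$ block. An itinerary of phase $i$ contains the entire path from each of its leaves to the root of that leaf's level-$(i-1)$ block. It can therefore be accepted only if both leaves are live at the start of the phase.

In a level-$i$ block, let $\ell_{x,a}$ be the fraction of leaves below $(x,a)$ that are live at the start of phase $i$. Call the gate of $x$ *heavy* if $\sum_a\ell_{x,a}>\Delta$, and *light* otherwise. We split the revenue according to the two gates that a request uses in its own block.

*Requests with a heavy gate.* More than $\Delta\Lambda_{i-1}$ leaves below a heavy gate are live at the start of the phase. When a request using this gate is accepted, spread its reward $w_i$ evenly over those leaves. If both gates are heavy, choose one. Each leaf is charged at most $q/(\Delta\Lambda_q)$.

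The gate can be booked only once, and afterward no leaf below it is live. Hence each leaf is charged at most once over the whole horizon. These requests earn at most $q/\Delta$ on every sample path.

*Requests with two light gates.* Condition on the history before phase $i$, and fix a level-$i$ block. Independently give each light $x$ the label $a$ with probability at least $\ell_{x,a}/\Delta$. This is possible because these numbers sum to at most one. Label the other vertices arbitrarily. The expected satisfied weight is at most $sn/2$, so
$$\sum_{\substack{\xi=xy\\x,y\text{ light}}}\mu_\xi\sum_{(a,b)\in R_\xi}\ell_{x,a}\ell_{y,b}\le\frac{\Delta^2sn}2.$$
One quarter of the left side is the expected number of arrivals in this block with two light gates and two initially live leaves. By (5), such requests earn at most $\Delta^2s/8$ in expectation in each phase.

Adding the two contributions gives $\mathrm{OPT}\le q/\Delta+q\Delta^2s/8=\frac98qs^{1/3}$. ∎

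### B.5. Completing the Proof

Let $U=\frac98qs^{1/3}$, and suppose that a policy has approximation ratio at least $144s^{1/3}$. Its expected revenue is at least $2U$ in the case of Lemma 6 and at most $U$ in the case of Lemma 7. Its realized revenue lies in $[0,q/2]$. By Hoeffding's inequality, $O(s^{-2/3})$ simulations distinguish the two cases with probability at least $2/3$.

For (i), let $q$ be the largest power of two with $2q\le k$, and apply Lemma 4 with $s=q^{-(1-\epsilon)}$. The construction has polynomial size because $q$ is fixed. Since $q>k/4$, we have $k^{-1/3+\epsilon}\ge144s^{1/3}$ for all sufficiently large $k$.

For (ii), apply Lemma 5 with $q=\Theta(\log\nu)$ and $s=q^{-\theta}$. Then $\log n=O(q\log q)$, and so $\log N=O(q\log(nq))\le q^3$ for large $\nu$. The construction therefore has quasi-polynomial size. With $\delta=\theta/10$, we have
$$(\log N)^{-\delta}\ge q^{-3\theta/10}\ge144s^{1/3}$$
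for large $\nu$. ∎
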